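\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\OK{\mathcal{O}_K}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\ff{\mathfrak{f}}
\def\bd{\mathbf{d}}

\title{Lower bounds for the Euclidean minima of Galois fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Only thirteen Galois cubic fields are norm-Euclidean. We show that the others
fail by a margin that tends to infinity. Under the Generalized Riemann
Hypothesis (GRH), or just a fixed zero-free half-plane, the Euclidean minimum of
a Galois cubic field $K$ of conductor $f$ satisfies
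$$
  M(K)\gg\log f/\log\log f\,,
$$
and the same holds in every ideal class. Our bounds are uniform in the degree.
If $K$ is Galois of odd prime degree $\ell$ and prime conductor
$f\geq\ell^{1+\varepsilon}$, then $M(K)\gg_\varepsilon\log\ell$ unconditionally, and
$$
  M(K)\gg_\varepsilon\min\{1,\ell/\log\log f\}\log f
$$
under the same hypothesis as before. We also prove, unconditionally, that for
almost all primes $\ell$ every norm-Euclidean Galois field of degree $\ell$ has
$f<\ell\exp(C\sqrt{\log\ell})$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $K$ be a number field of degree $n\geq2$, with ring of integers $\OK$,
discriminant $\Delta$ and norm $N$. The Euclidean minimum of a non-zero
fractional ideal $\fc$ is
$$
  M(\fc)=\sup_{\xi\in K}\,\inf_{\gamma\in\fc}\frac{|N(\xi-\gamma)|}{N\fc}\,.
$$
It depends only on the class of $\fc$. We put $M(K)=M(\OK)$ and
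$M_*(K)=\min_\fc M(\fc)$. If $K$ is norm-Euclidean then $M(K)\leq1$, and
otherwise $M(K)\geq1$. If $K$ has a norm-Euclidean ideal class in the sense of
Lenstra~\cite{lenstra}, then $M_*(K)\leq1$. For real quadratic fields,
Davenport~\cite{davenport} proved that $M(K)\gg\Delta^{1/2}$, which is far more
than is needed to see that only finitely many of them are norm-Euclidean. His
method requires unit rank one.

Our first result is that the Euclidean minimum also tends to infinity among
Galois cubic fields.

\begin{theorem}\label{T:cubic}
For each $\theta\in[1/2,1)$ there is a constant $c>0$ with the following
property. If $K$ is a Galois cubic field of conductor $f$ and $\zeta_K(s)\neq0$
for $\Re(s)>\theta$, then
$$
  M(K)\geq M_*(K)\geq c\,\frac{\log f}{\log\log f}\,.
$$
\end{theorem}

The hypothesis with $\theta=1/2$ is the GRH for $\zeta_K(s)$. Two recent
preprints announce the hypothesis for every abelian field, with $\theta=7/8$
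in~\cite{openai:qrh} and with $\theta=1/2$ in~\cite{liu}. Either one makes
Theorem~\ref{T:cubic} and Theorem~\ref{T:abelian}(2) below unconditional. We do
not use these preprints, and we state the hypothesis wherever it is needed.

Heilbronn~\cite{heilbronn:cubic,heilbronn:cyclic} proved that each prime degree
contains only finitely many norm-Euclidean Galois fields. Under the GRH,
McGown~\cite{mcgown:grh} showed that the list of thirteen cubic fields found by
Godwin and Smith~\cite{godwin.smith} is complete. He also showed that a Galois
field of odd prime degree $\ell$ is not norm-Euclidean once
\begin{equation}\label{E:mcgown}
  38(\ell-1)^2(\log f)^6\log\log f<f\,.
\end{equation}
Lezowski and McGown~\cite{lezowski.mcgown} refined \eqref{E:mcgown}, keeping the
factor $(\ell-1)^2$, and settled further degrees under the GRH. The cubic list
was proved unconditionally by Bagger, Booker, Kerr, McGown, Starichkova and
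Trudgian~\cite{bbkmst}. For $\ell>3$, Bagger~\cite{bagger} has the unconditional
criterion $2.177(\ell-1)\log f<f^{1/16}$.

For large $f$, these results give $M(K)\geq1$. We know of no earlier lower bound
that tends to infinity over all Galois cubic fields. Cavallar and
Lemmermeyer~\cite{cavallar} pointed out the lack of lower bounds for totally real
cubic fields. They also noticed that in the Galois case nearly all computed
minima occur at points whose denominator is a ramified prime. These are the
points we will use.

Throughout, $F$ denotes the product of the rational primes that are totally
ramified in $K$, and $H$ denotes the group of $n$-th powers in $(\Z/F\Z)^\star$.
We write $t=\#H$, and we let $\cQ$ be the set of primes that are not the norm of
any ideal of $\OK$. For a Galois field of odd prime degree $\ell$, the set $\cQ$
consists of the inert primes and $t=\phi(f)/\ell^{\omega(f)}$, where $\omega(f)$
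is the number of distinct prime factors of $f$. For an abelian field of prime
conductor, $t=(f-1)/n$.

\begin{theorem}\label{T:abelian}
Let $\varepsilon>0$, and let $K$ be an abelian field of degree $n\geq2$ and
conductor $f$ with $t\geq f^\varepsilon$.
\begin{enumerate}
\item Unconditionally, $M_*(K)\gg_\varepsilon\log n$.
\item If $\theta\in[1/2,1)$ and $\zeta_K(s)\neq0$ for $\Re(s)>\theta$, then
$$
  M_*(K)\gg_{\varepsilon,\theta}
  \min\Bigl\{1,\frac{n}{\log\log f}\Bigr\}\,\log f
  \prod_{\substack{q\in\cQ\\ q\leq\log f}}\Bigl(1+\frac1q\Bigr)\,.
$$
\end{enumerate}
\end{theorem}

In a fixed prime degree, the condition on $t$ holds with $\varepsilon=1/2$ for
all large $f$. For prime conductors it amounts, after renaming $\varepsilon$, to
$f\geq\ell^{1+\varepsilon}$, a much wider range than \eqref{E:mcgown}. In
particular, $M(K)\gg_\varepsilon\log f$ holds with no hypothesis when $f$ is
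prime and $f^\varepsilon\leq\ell\leq f^{1-\varepsilon}$.

If a sparse set of conductors is excluded, then $t$ may be much smaller than any
power of $f$. The next two results are unconditional.

\begin{theorem}\label{T:almost}
For each $\varepsilon>0$ there are a constant $c>0$ and a set $\mathcal E$ of
primes, with $O_\varepsilon(X^{1/2+\varepsilon})$ elements up to $X$, such that
the following holds. If $K$ is an abelian field of prime conductor
$f\notin\mathcal E$ and $t\leq f^{1/2}$, then
$$
  M_*(K)\geq c\,\frac{(\log t)^2}{\log f}-1\,.
$$
\end{theorem}

\begin{corollary}\label{C:almost}
For each $\varepsilon>0$ there is a constant $C$ such that, for all but
$O_\varepsilon(X^{1/2+\varepsilon})$ primes $\ell\leq X$, every norm-Euclidean
Galois field of degree $\ell$ has conductor
$$
  f<\ell\exp\bigl(C\sqrt{\log\ell}\,\bigr)\,.
$$
\end{corollary}

In a fixed degree, the field need not be Galois.

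\begin{theorem}\label{T:general}
Let $K$ be any number field of degree $n\geq2$, and assume the GRH for the
Dedekind zeta function of its Galois closure. Then
$$
  M_*(K)\gg_n\frac{\log F}{\log\log|\Delta|}\,.
$$
\end{theorem}

For example, the minima of the pure fields $\Q(d^{1/n})$, with $d>1$ squarefree,
tend to infinity under the GRH. See~\cite{egami,ampt} for earlier finiteness
theorems on pure fields and pure orders.

We fall short of the natural goals in two respects. First, we do not prove
$M(K)\gg\log f$ for all Galois cubic fields. Second, for large $\ell$ we do not
reach $t$ as small as a power of $\log f$. For this reason we cannot confirm the
suggestion in~\cite{lezowski.mcgown} that infinitely many prime degrees contain
no norm-Euclidean Galois field. We have not computed the constants above;
Proposition~\ref{P:explicit} is a fully explicit result of the same kind.

\section{Preliminaries}\label{S:prelim}

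The letter $q$ always denotes a prime, $q\parallel a$ means that $q$ divides $a$
and $q^2$ does not, and $e(x)=e^{2\pi ix}$. We identify a coset of $H$ with the
set of its representatives in $(0,F)$. To deal with bounded values of the
parameters we use
\begin{equation}\label{E:trivial}
  M_*(K)\geq2^{-n}\,.
\end{equation}
To see this, take $\xi=\alpha/2$ with $\alpha\in\fc\setminus2\fc$, and note that
$2(\xi-\gamma)$ is a non-zero element of $\fc$ for all $\gamma\in\fc$.

The first lemma extends Heilbronn's criterion, which corresponds to $m=1$.
Compare the variant used for computing minima in~\cite{lezowski.mcgown}.

\begin{lemma}\label{L:heilbronn}
Let $F>1$ and $m\in\Z^+$. Suppose that every coset of $H$ contains an integer $a$
such that for each integer $j\in[-m,m)$ there is $q\in\cQ$ with
$q\parallel a+jF$. Then $M_*(K)>m$.
\end{lemma}

\begin{proof}
Let $\ff$ be the product of the prime ideals dividing $F$, so that $N\ff=F$.
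Every ideal class contains an ideal $\fc=\ff\fb$ with $\fb$ integral and coprime
to $F$. Put $b=N\fb$, and let $a$ be the integer supplied by the hypothesis for
the coset $b^{-1}H$. Choose $x\in\Z$ with $x^n\equiv ab\pmod F$ and $b\mid x$.
Then $x\in\fb$.

Let $\gamma\in\fc$. For each prime $p\mid F$, the element $\gamma$ is nilpotent
in $\OK/p\OK$, so multiplication by $x-\gamma$ on this $n$-dimensional vector
space has determinant $x^n$. Hence $N(x-\gamma)\equiv ab\pmod F$. Since
$x-\gamma\in\fb$, we can write $N(x-\gamma)=ba'$, where $a'\equiv a\pmod F$ and
$|a'|$ is the norm of an integral ideal. No $q\in\cQ$ satisfies $q\parallel a'$,
so $a'$ is not among the integers $a+jF$ with $-m\leq j<m$. Thus
$|a'|\geq mF+1$, and $|N(x-\gamma)|/N\fc\geq m+1/F$.
\end{proof}

We say that a non-empty set $\cA$ of integers in $(0,F)$ \emph{has level $R$} if
$$
  \left|\frac{\#\{a\in\cA: a\equiv b\ (\mathrm{mod}\ D)\}}{\#\cA}-\frac1D\right|
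  \leq R^{-14}
$$
for all $b\in\Z$ and all $D\in\Z^+$ coprime to $F$.

\begin{lemma}\label{L:level}
Let $Y$ exceed a suitable absolute constant. Suppose that
$|\sum_{a\in\cA}e(ra/F)|\leq\#\cA/Y$ for every integer $r$ with $(r,F)\leq Y$.
Then $\cA$ has level $Y^{1/28}$.
\end{lemma}

\begin{proof}
For $a\in\cA$, define $a'\in[0,F)$ by $Da'\equiv a\pmod F$. Then $Da'=a+iF$ with
$i=\lfloor Da'/F\rfloor\in[0,D)$. So if $i_0\in[0,D)$ satisfies
$-i_0F\equiv b\pmod D$, we have
\begin{equation}\label{E:interval}
  a\equiv b\ (\mathrm{mod}\ D)\quad\Longleftrightarrow\quad
  \frac{i_0}D\leq\frac{a'}F<\frac{i_0+1}D\,.
\end{equation}
The hypothesis bounds $\sum_a e(ra'/F)$ for $1\leq r\leq Y$. By the
Erd\H{o}s--Tur\'an inequality, the points $a'/F$ have discrepancy
$O(Y^{-1}\log Y)$. This is at most $Y^{-1/2}$ for large $Y$.
\end{proof}

We quote the main theorem of~\cite{bourgain}. For prime moduli it is due to
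Bourgain, Glibichuk and Konyagin~\cite{bgk}.

\begin{theorem}[Bourgain]\label{T:bourgain}
For each $\varepsilon>0$ there is $\delta>0$ such that the following holds for
all sufficiently large $m$. If $G$ is a subgroup of $(\Z/m\Z)^\star$ with
$\#G\geq m^\varepsilon$, and $(r,m)=1$, then
$|\sum_{g\in G}e(rg/m)|\leq m^{-\delta}\#G$.
\end{theorem}

\begin{lemma}\label{L:cosets}
For each $\varepsilon\in(0,1]$ there is $\eta\in(0,1)$ such that, if
$t\geq F^\varepsilon$ and $F$ is large in terms of $\varepsilon$, every coset of
$H$ has level $F^\eta$.
\end{lemma}

\begin{proof}
Suppose $g=(r,F)\leq F^{\varepsilon/2}$, and put $F'=F/g\geq F^{1/2}$. The image
$H'$ of $H$ modulo $F'$ has order at least $t/g\geq F^{\varepsilon/2}$. The mean
of $e(ra/F)$ over a coset of $H$ equals the mean of $e(r'h/F')$ over $h\in H'$,
for some $r'$ coprime to $F'$. By Theorem~\ref{T:bourgain}, applied with
$\varepsilon/2$, its absolute value is at most $F^{-\delta/2}$. Now use
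Lemma~\ref{L:level} with $Y=F^{\min(\varepsilon,\delta)/2}$.
\end{proof}

\section{A Sieve for Non-Norms}\label{S:sieve}

The theorems of \S\ref{S:intro} will all follow from one criterion. For
$0<\kappa\leq1$ and $u\geq e$ we write
$$
  \mu=\min\Bigl\{\frac1{1-\kappa},\,\log u\Bigr\}\geq1\,,
$$
with $\mu=\log u$ when $\kappa=1$.

\begin{theorem}\label{T:criterion}
For each $B\geq1$ there are constants $c>0$ and $u_0$ with the following
property. Let $u\geq u_0$, $y\geq u^8$, $R=y^u$ and $1/B\leq\kappa\leq1$. Let $K$
be a number field with $F>1$ such that every coset of $H$ has level $R$, and
\begin{equation}\label{E:density}
  \sum_{\substack{q\in\cQ\\ y<q\leq z}}\frac1q
  \geq\kappa\log\frac{\log z}{\log y}-B
  \qquad(y\leq z\leq R)\,.
\end{equation}
Then
$$
  M_*(K)\geq c\,u\mu\prod_{\substack{q\in\cQ\\ q\leq u}}\Bigl(1+\frac1q\Bigr)\,.
$$
\end{theorem}

Assigning one prime of size about $y$ to each $j$, by the Chinese Remainder
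Theorem, takes care of about $u$ of the integers $a+jF$. The next proposition
gains the additional factor $\mu$. Its proof uses the square of a
multidimensional divisor sum, in the tradition of Selberg and Maynard, designed
to be nearly zero whenever some $a+jF$ escapes the sieve. This idea, including
the choice of coefficients proportional to $1/\log d$, is not ours. We recall it
from the work~\cite{openai:gaps} on gaps between primes; see
also~\cite{radomskii}. We need it for a general set of primes, and we give a
full proof.

\begin{proposition}\label{P:sieve}
For each $B\geq1$ there are constants $c_1\in(0,1]$ and $u_1$ with the following
property. Let $u\geq u_1$, $y\geq u^8$, $R=y^u$ and $1/B\leq\kappa\leq1$. Let
$\cP$ be a set of primes that exceed $y$, do not divide $F$, and satisfy
\eqref{E:density} in place of $\cQ$. Let $\cA$ be a finite non-empty set of
integers such that
\begin{equation}\label{E:distribution}
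  \left|\frac{\#\{a\in\cA: a\equiv b\ (\mathrm{mod}\ D)\}}{\#\cA}-\frac1D\right|
  \leq R^{-12}
\end{equation}
for all $b$ and all $D$ composed of primes in $\cP$. Let $J$ be a set of
$k\leq c_1u\mu$ integers, any two of which differ by less than $y$. Then there is
$a\in\cA$ such that for each $j\in J$ some $q\in\cP$ satisfies $q\parallel a+jF$.
\end{proposition}

We choose the coefficients in \S\ref{S:coeff} and prove a mean square estimate
in \S\ref{S:orth}. The two results above are then proved in \S\ref{S:weight}
and \S\ref{S:small}. Throughout this section $u$ is large in terms of $B$.

\subsection{The coefficients}\label{S:coeff}

Put $v=u^{1/2}$ and $\lambda(d)=\log d/\log y$. Let $\cD$ be the set of
squarefree $d>1$ that are composed of primes in $\cP$ and have
$\lambda(d)\leq v$. Any $d$ composed of primes in $\cP$ satisfies
$\omega(d)\leq\lambda(d)$. Define
$$
  \rho(d)=\prod_{q\mid d}\frac{q-1}{q^2}\,,\qquad
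  I=\sum_{d\in\cD}\frac{\rho(d)}{\lambda(d)}\,.
$$

\begin{lemma}\label{L:I}
We have $I\geq c_2\mu$, where $c_2>0$ depends only on $B$.
\end{lemma}

\begin{proof}
For $4\leq w\leq v$, let $G(w)$ be the sum of $\rho(d)$ over those
$d\in\cD\cup\{1\}$ with $\lambda(d)\leq w$. Form a random squarefree $d$ by
including each $q\in\cP$ with $q\leq y^{w/4}$ independently, with probability
$\rho(q)/(1+\rho(q))$. Since $\sum_{q\leq x}(\log q)/q\leq2\log x$, the
expectation of $\lambda(d)$ is at most $w/2$. Markov's inequality and
\eqref{E:density} give
$$
  G(w)\geq\frac12\prod_{\substack{q\in\cP\\ q\leq y^{w/4}}}(1+\rho(q))
  \geq\frac12\,e^{-B-1}\Bigl(\frac w4\Bigr)^\kappa\,.
$$
As $\kappa\geq1/B$, there is $w_0=w_0(B)\geq4$ such that $G(w)-1\gg_B w^\kappa$
for $w_0\leq w\leq v$. Writing $1/\lambda=\int_\lambda^\infty w^{-2}\,dw$, we find
$$
  I\geq\int_{w_0}^v\frac{G(w)-1}{w^2}\,dw
  \gg_B\int_0^{\log(v/w_0)}e^{-(1-\kappa)s}\,ds\gg\mu\,.\qedhere
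$$
\end{proof}

We take $c_1=\min\{1,c_2/8\}$. We may assume $k\geq1$, and then
\begin{equation}\label{E:sizes}
  k\leq uI/8\,,\qquad k\leq u^2\,,\qquad 1/I\leq u/8\,.
\end{equation}
Set $\alpha(1)=1$ and $\alpha(d)=-\rho(d)/(I\lambda(d))$ for $d\in\cD$, so that
\begin{equation}\label{E:zero}
  \sum_{d\in\cD}|\alpha(d)|=1\,,\qquad\sum_{d\in\cD\cup\{1\}}\alpha(d)=0\,.
\end{equation}
If $d\in\cD$ is divisible by $q$, then either $d=q$ or $d/q\in\cD$. Therefore
\begin{equation}\label{E:oneprime}
  \sum_{\substack{d\in\cD\\ q\mid d}}|\alpha(d)|
  \leq\frac{\rho(q)}I\,(1+I)\leq\frac uy\qquad(q\in\cP)\,.
\end{equation}

Put $\beta(d)=\alpha(d)^2/\rho(d)$ and $A=\sum_{d\in\cD\cup\{1\}}\beta(d)\geq1$.

\begin{lemma}\label{L:random}
Choose $d_j\in\cD\cup\{1\}$ for $j\in J$ independently, each with the
distribution $\beta/A$. Then $\sum_j\lambda(d_j)>u/2$ with probability at most
$e^{-v/4}$. The $d_j$ are pairwise coprime with probability at least $1-1/u$.
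\end{lemma}

\begin{proof}
The expectation of $\lambda(d_j)$ is $1/(AI)\leq1/I$. Since $\lambda(d_j)\leq v$
and $e^x\leq1+2x$ on $[0,1]$, the expectation of $\exp(\sum_j\lambda(d_j)/v)$ is
at most $\exp(2k/(Iv))\leq e^{v/4}$. As $u/(2v)=v/2$, Markov's inequality gives
the first claim.

For $d\in\cD$ we have $\beta(d)\leq|\alpha(d)|/I$. By \eqref{E:sizes} and
\eqref{E:oneprime}, a given prime divides $d_j$ with probability at most $u^2/y$.
Each $d_i$ has at most $v$ prime factors. So some pair has a common factor with
probability at most $k^2vu^2/y\leq1/u$.
\end{proof}

\subsection{A mean square estimate}\label{S:orth}

Let $\cT$ be the set of tuples $\bd=(d_j)_{j\in J}$ of pairwise coprime elements
of $\cD\cup\{1\}$ whose product $D_\bd$ is at most $R$. Then $D_\bd$ is
squarefree and $\omega(D_\bd)\leq u$. For $a\in\Z$ define
$$
  \xi_{j,q}(a)=
  \begin{cases}
    1-1/\rho(q)&\text{if $q\parallel a+jF$,}\\
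    1&\text{otherwise,}
  \end{cases}
  \qquad
  \Xi_\bd(a)=\prod_{j\in J}\prod_{q\mid d_j}\xi_{j,q}(a)\,.
$$
We write $\langle g\rangle$ for the mean value of a periodic function $g$ on $\Z$.

\begin{lemma}\label{L:orth}
For any real numbers $x_\bd$ we have
$$
  \frac12\sum_{\bd\in\cT}\frac{x_\bd^2}{\rho(D_\bd)}
  \leq\Bigl\langle\Bigl(\sum_{\bd\in\cT}x_\bd\,\Xi_\bd\Bigr)^2\Bigr\rangle
  \leq\sum_{\bd\in\cT}\frac{x_\bd^2}{\rho(D_\bd)}\,.
$$
\end{lemma}

\begin{proof}
Fix $q\in\cP$. Each of the $k$ conditions $q\parallel a+jF$ has density
$\rho(q)$. They are mutually exclusive, because $q\nmid F$ and $q>y$. Hence
$$
  \langle\xi_{j,q}\rangle=0\,,\qquad
  \langle\xi_{j,q}^2\rangle=\frac1{\rho(q)}-1\,,\qquad
  \langle\xi_{i,q}\,\xi_{j,q}\rangle=-1\quad(i\neq j)\,.
$$
So every eigenvalue of the Gram matrix
$\Gamma_q=(\langle\xi_{i,q}\xi_{j,q}\rangle)_{i,j\in J}$ equals $1/\rho(q)$ or
$1/\rho(q)-k$. The latter is at least $(1-k/y)/\rho(q)$.

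By the Chinese Remainder Theorem, mean values factor over the primes. If
$D_\bd\neq D_{\bd'}$, then some prime divides just one of the two, and
$\langle\Xi_\bd\Xi_{\bd'}\rangle=0$. A tuple with given product $D$ is determined
by a map from the prime factors of $D$ to $J$. The Gram matrix of the
corresponding $\Xi_\bd$ is therefore a principal submatrix of
$\bigotimes_{q\mid D}\Gamma_q$, and its eigenvalues lie between
$(1-k/y)^u/\rho(D)$ and $1/\rho(D)$. Finally, $(1-k/y)^u\geq1-ku/y\geq1/2$.
\end{proof}

\subsection{The weight}\label{S:weight}

\begin{proof}[Proof of Proposition~\ref{P:sieve}]
Write $\alpha(\bd)=\prod_j\alpha(d_j)$ and
$$
  W=\sum_{\bd\in\cT}\alpha(\bd)\,\Xi_\bd\,.
$$
For $i\in J$, let $W_i$ be obtained from $W$ by replacing every $\xi_{i,q}$ with
$1$. If no $q\in\cP$ satisfies $q\parallel a+iF$, then $W(a)=W_i(a)$. So it is
enough to find $a\in\cA$ at which
$$
  \Phi=W^2-\sum_{i\in J}W_i^2
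$$
is positive.

By Lemma~\ref{L:random}, the random tuple lies in $\cT$ with probability at least
$1/2$. Lemma~\ref{L:orth} therefore gives
$$
  \langle W^2\rangle\geq\frac12\sum_{\bd\in\cT}\prod_{j\in J}\beta(d_j)
  \geq\frac{A^k}4\,.
$$

Next, we have
$$
  W_i=\sum_{\substack{\bd\in\cT\\ d_i=1}}\tau(\bd)\,\alpha(\bd)\,\Xi_\bd\,,
  \qquad
  \tau(\bd)=\sum_{\substack{d\in\cD\cup\{1\}\\ (d,D_\bd)=1,\ dD_\bd\leq R}}\alpha(d)\,.
$$
By \eqref{E:zero}, we always have $0\leq\tau(\bd)\leq1$. If
$\lambda(D_\bd)\leq u/2$, then the condition $dD_\bd\leq R$ is automatic, and
\eqref{E:zero} and \eqref{E:oneprime} yield
$$
  \tau(\bd)=\sum_{\substack{d\in\cD\\ (d,D_\bd)>1}}|\alpha(d)|
  \leq\frac{u^2}y\leq u^{-6}\,.
$$
The first bound of Lemma~\ref{L:random} remains true when the coordinate $d_i$ is
omitted. So Lemma~\ref{L:orth} shows that
$\langle W_i^2\rangle\leq A^{k-1}(u^{-12}+e^{-v/4})$. Since $k\leq u^2$ and
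$A\geq1$, we conclude that
$$
  \langle\Phi\rangle\geq A^k/8\geq1/8\,.
$$

It remains to compare $\langle\Phi\rangle$ with the mean of $\Phi$ over $\cA$. We
have $\#\cT\leq Rk^u\leq R^2$. At most $u$ coordinates of a tuple in $\cT$ exceed
$1$, so \eqref{E:sizes} gives
$$
  |\alpha(\bd)\,\Xi_\bd|\leq\prod_{j\in J}\frac{|\alpha(d_j)|}{\rho(d_j)}
  \leq u^u\leq R\,.
$$
Expanding the squares, we see that $\Phi$ is a sum of at most $(k+1)R^4$
functions. Each is bounded by $R^2$ and has a period at most $R^4$ that is
composed of primes in $\cP$. By \eqref{E:distribution}, the two means of $\Phi$
differ by at most
$$
  (k+1)R^4\cdot R^2\cdot R^4\cdot R^{-12}\leq1/R<1/8\,.
$$
Hence $\Phi(a)>0$ for some $a\in\cA$.
\end{proof}

\subsection{The small primes}\label{S:small}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
No prime of $\cQ$ divides $F$. Put
$$
  V=\prod_{\substack{q\in\cQ\\ q\leq u}}q^2\,,\qquad
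  P=\prod_{\substack{q\in\cQ\\ q\leq u}}\Bigl(1+\frac1q\Bigr)\,,\qquad
  m=\Bigl\lfloor\frac{c_1u\mu P}4\Bigr\rfloor\,.
$$
Then $V\leq16^u\leq R$ and $P\leq u$. For large $u$ we have
$m\geq c_1u\mu P/8$ and $2m\leq u^3<y$.

For $b$ modulo $V$, let $J_b$ be the set of integers $j\in[-m,m)$ such that no
prime $q\mid V$ satisfies $q\parallel b+jF$. Since
$(1-\rho(q))(1+1/q)=1+q^{-3}$, the average of $\#J_b$ over $b$ is
$$
  2m\prod_{q\mid V}(1-\rho(q))\leq\frac{4m}P\leq c_1u\mu\,.
$$
Fix $b$ with $\#J_b\leq c_1u\mu$.

Given a coset of $H$, let $\cA$ consist of its elements that are congruent to $b$
modulo $V$. As the coset has level $R$, the set $\cA$ makes up a proportion at
least $1/(2V)$ of it. For $D$ coprime to $FV$, we use the level with the moduli
$V$ and $VD$ to see that the left side of \eqref{E:distribution} is at most
$4VR^{-14}\leq R^{-12}$. Apply Proposition~\ref{P:sieve} with $J=J_b$ and
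$\cP=\{q\in\cQ:q>y\}$. The resulting $a$ satisfies the hypothesis of
Lemma~\ref{L:heilbronn}, and so $M_*(K)>m$.
\end{proof}

\section{Lower Bounds for Euclidean Minima}\label{S:minima}

We now verify the hypotheses of Theorem~\ref{T:criterion} in the settings of
Theorems~\ref{T:abelian}, \ref{T:almost} and~\ref{T:general}.

\subsection{Abelian fields}

When the degree is large, \eqref{E:density} can be obtained without any
information about zeros.

\begin{lemma}\label{L:split}
Let $K$ be an abelian field of conductor $f$ and sufficiently large degree $n$.
Put $r=\lfloor\log n/(8\log\log n)\rfloor$ and $y=f^{1/r}$. Let $\sigma$ be the
sum of $1/q$ over the primes $q\in(y,f]$ that split completely in $K$. Then
$\sigma\leq1$.
\end{lemma}

\begin{proof}
The primes that split completely lie in a subgroup $G$ of index $n$ in
$(\Z/f\Z)^\star$. Hence $\sigma^{3r}\leq(3r)!\sum 1/m$, where $m$ runs over the
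integers in $(f^3,f^{3r}]$ that lie in $G$ and have no prime factor up to $y$.

By Selberg's sieve (see~\cite[Chapter~3]{halberstam}), a reduced class modulo $f$
contains $O(x/(\phi(f)\log y)+y^2)$ integers in $(x,2x]$ with no prime factor up
to $y$. For $x\geq f^3$ the first term dominates. Summing over the $\phi(f)/n$
classes of $G$ and over $O(r\log f)$ dyadic intervals gives $\sum1/m\ll r^2/n$.
Since $(3r)!\leq(\log n)^{3r}\leq n^{3/8}$, we obtain $\sigma^{3r}\leq1$ for
large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:abelian}]
By \eqref{E:trivial} and $n<f$, we may assume that $n$ is large in part~(1) and
that $f$ is large in both parts. We have $f^\varepsilon\leq t\leq F\leq f$. So by
Lemma~\ref{L:cosets} every coset of $H$ has level $R=F^\eta$, where
$f^{\varepsilon\eta}\leq R\leq f$.

(1) Take $r$ and $y$ as in Lemma~\ref{L:split}, and define $u$ by $R=y^u$. Then
$\varepsilon\eta r\leq u\leq r$ and $y\geq n^{1/r}\geq(\log n)^8\geq u^8$. Every
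prime that does not divide $f$ and does not split completely belongs to $\cQ$.
At most $r$ primes exceeding $y$ divide $f$. So Lemma~\ref{L:split} and Mertens'
theorem give \eqref{E:density} with $\kappa=1$ and an absolute constant $B$.
Theorem~\ref{T:criterion} now yields $M_*(K)\gg u\log u\gg_\varepsilon\log n$.

(2) Let $\chi$ be one of the $n-1$ non-principal characters modulo $f$ attached
to $K$. The primitive L-functions belonging to $\chi$ and $\overline\chi$ are
factors of $\zeta_K(s)$, so their non-trivial zeros have real part in
$[1-\theta,\theta]$. The explicit formula
(see~\cite[Chapter~19]{davenport:mnt}) gives
$$
  \sum_{q\leq x}\chi(q)\log q\ll_\theta x^\theta(\log fx)^2\qquad(x\geq2)\,.
$$
Put $y=(\log f)^{8/(1-\theta)}$. By partial summation,
$\sum_{y<q\leq z}\chi(q)/q\ll_\theta1$ for all $z\geq y$. For $q\nmid f$, the
mean of $\chi(q)$ over all $n$ characters of $K$ is $1$ if $q$ splits completely
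and $0$ otherwise. The primes $q>y$ that divide $f$ have reciprocal sum $O(1)$.
Hence \eqref{E:density} holds with $\kappa=1-1/n$ and $B=B(\theta)\geq2$.

Here $u=\log R/\log y\asymp_{\varepsilon,\theta}\log f/\log\log f$. In particular
$u\leq\log f$, so $y\geq u^8$. Moreover $\mu\gg\min\{n,\log\log f\}$, and the
product of $1+1/q$ over $u<q\leq\log f$ is bounded. The result follows from
Theorem~\ref{T:criterion}.
\end{proof}

\subsection{Almost all conductors}

The next lemma follows the method of Konyagin and
Shparlinski~\cite[Chapter~5]{konyagin}, with a moment whose order is allowed to
grow.

\begin{lemma}\label{L:almost}
Let $0<\eta\leq1/8$, and let $X$ be large in terms of $\eta$. For all but at most
$2X^{1/2+4\eta}$ primes $f\in(X,2X]$, every subgroup $H$ of $(\Z/f\Z)^\star$ whose
order $t$ satisfies $\exp(\sqrt{\log X})\leq t\leq X^\eta$ has the following two
properties.
\begin{enumerate}
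\item No prime $q\leq t$ lies in $H$.
\item If $f\nmid r$, then $S(r)=t^{-1}\sum_{h\in H}e(rh/f)$ satisfies
$$
  |S(r)|\leq\exp\Bigl(-\frac{\eta(\log t)^2}{2\log X}\Bigr)\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$ in the stated range, and consider the primes $f\in(X,2X]$ with
$f\equiv1\pmod t$. If (1) fails, then $f\mid q^t-1$ for some $q\leq t$. Since
$q^t\leq X^t$, this happens for at most $t^2$ primes $f$.

Let $k$ be the least integer with $t^k\geq X^{1/2+\eta}$. Then
$$
  t^k\leq X^{1/2+2\eta}\,,\qquad k\leq\log X/\log t\leq\log t\,.
$$
Let $T_f$ be the number of solutions of
$$
  x_1+\dots+x_k=x_{k+1}+\dots+x_{2k}
$$
in $H$, and let $T$ be the number of solutions in complex $t$-th roots of unity.

Let $\zeta$ be a primitive $t$-th root of unity. Then $T$ is the integral of
$|\sum_{i=1}^t\psi(\zeta^i)|^{2k}$ over the compact group of additive characters
$\psi$ of $\Z[\zeta]$, with its Haar probability measure. Split the roots of
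unity into $s=\lceil t/\phi(t)\rceil\ll\log\log t$ blocks of at most $\phi(t)$
consecutive powers of $\zeta$. Each block is linearly independent over $\Q$, so
the integral for one block is at most $k!\,t^k$. By Minkowski's inequality,
$T\leq(s^2kt)^k$. As $s^2k\leq(\log t)^2$ and $t^k\leq X$, we have
$T+t^k\leq X^{\eta/4}t^k$ for large $X$.

Reduction modulo a prime ideal above $f$ maps the $t$-th roots of unity
bijectively to $H$. So $T_f\geq T$. A tuple counted by $T_f$ but not by $T$ gives
a non-zero element of $\Z[\zeta]$ whose norm is divisible by $f$. This norm has
absolute value at most $(2k)^t\leq X^t$, so a given tuple arises for at most $t$
primes $f$. Thus $\sum_f(T_f-T)\leq t^{2k+1}$, and all but at most $t^{k+1}$
primes $f$ satisfy
\begin{equation}\label{E:energy}
  T_f\leq T+t^k\leq X^{\eta/4}t^k\,.
\end{equation}
Summing over $t$, we have discarded at most
$X^\eta(X^{2\eta}+X^{1/2+3\eta})\leq2X^{1/2+4\eta}$ primes.

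Suppose that \eqref{E:energy} holds. Let $\nu$ be the distribution on $\Z/f\Z$ of
a sum of $k$ independent uniform elements of $H$. Then
$\sum_x\nu(x)^2=T_f/t^{2k}$ and $\sum_x|S(x)|^{2k}=fT_f/t^{2k}$. Averaging
$S(r)^k=S(rh)^k$ over $h\in H$ gives $S(r)^k=\sum_x\nu(x)S(rx)$. The inequalities
of Jensen and Cauchy--Schwarz now show that
$$
  |S(r)|^{k^2}\leq\sum_x\nu(x)\,|S(rx)|^k
  \leq\frac{f^{1/2}\,T_f}{t^{2k}}\leq X^{-\eta/2}\,.
$$
Since $k\leq\log X/\log t$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:almost}]
Put $\eta=\min\{\varepsilon/4,1/8\}$. Let $\mathcal E$ consist of all primes below
a large constant, together with the exceptions in Lemma~\ref{L:almost} as $X$
runs over the large powers of $2$. This set has the required size. Let
$f\notin\mathcal E$, and let $X$ be the power of $2$ with $X<f\leq2X$.

If $t>X^\eta$, we apply Theorem~\ref{T:abelian}(1). Since
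$n=(f-1)/t\geq f^{1/3}$, it gives $M_*(K)\gg_\eta\log f$, which is enough.

So let $t\leq X^\eta$. We may assume that $(\log t)^2/\log f$ exceeds a large
constant, since otherwise the claim is trivial for small $c$. Then
Lemma~\ref{L:almost} applies. By Lemma~\ref{L:level}, every coset of $H$ has
level
$$
  R=\exp\Bigl(\frac{\eta(\log t)^2}{56\log X}\Bigr)\leq t\,.
$$
The primes that split completely in $K$ are those in $H$, so every prime up to
$R$ belongs to $\cQ$. Theorem~\ref{T:criterion}, with $\kappa=1$ and
$y=(\log R)^8$, gives $M_*(K)\gg u\log u\gg\log R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:almost}]
Put $\delta=\min\{\varepsilon,1\}/4$. Let $K$ be a norm-Euclidean Galois field of
prime degree $\ell\leq X$, where $\ell$ is large in terms of $\delta$. By
Theorem~\ref{T:abelian}(1) we have $t<f^\delta$. Since $K$ has class number one,
$f$ is prime or equals $\ell^2$ (see~\cite[\S2]{mcgown:euclidean}). The second
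case is excluded, as it has $t=\ell-1$. Thus $f=t\ell+1$ is prime, and
$f\leq\ell^{1+2\delta}$.

Let $\mathcal E$ be the set given by Theorem~\ref{T:almost} for $\delta$. It has
$O(X^{1/2+3\delta})$ elements up to $X^{1+2\delta}$. Each of them accounts for at
most one $\ell$, because $\ell$ is a prime factor of $f-1$ exceeding $f^{1/2}$.
For all other $\ell$ we have $f\notin\mathcal E$, and $M(K)\leq1$ gives
$(\log t)^2\leq(2/c)\log f\leq(4/c)\log\ell$.
\end{proof}

\subsection{Arbitrary fields}

\begin{proof}[Proof of Theorem~\ref{T:general}]
By \eqref{E:trivial}, we may assume that $\log F/\log\log|\Delta|$ is large in
terms of $n$. Then $F$ is large, and $t\geq\phi(F)/n^{\omega(F)}\geq F^{1/2}$. By
Lemma~\ref{L:cosets}, every coset of $H$ has level $R=F^\eta$.

Let $E$ be the Galois closure of $K$. Let $\kappa$ be the proportion of elements
of its Galois group that fix none of the $n$ embeddings of $K$ in $E$. The action
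is transitive, so $\kappa\geq1/n!$ by Jordan's theorem. An unramified prime whose
Frobenius class is of this kind belongs to $\cQ$. The discriminant of $E$
satisfies $\log|\Delta_E|\ll_n\log|\Delta|$. So the GRH form of Chebotarev's
theorem~\cite[Theorem~1.1]{lagarias} shows that the number of such primes up to
$x$ is
$$
  \kappa\operatorname{Li}(x)+O_n\bigl(x^{1/2}\log(|\Delta|x)\bigr)\,.
$$
Partial summation gives \eqref{E:density} with $y=(\log|\Delta|)^8$ and $B=B(n)$.
As $F\mid\Delta$, we have $u=\log R/\log y\leq\log|\Delta|$, so $y\geq u^8$.
Theorem~\ref{T:criterion} gives $M_*(K)\gg_n u\gg\log F/\log\log|\Delta|$.
\end{proof}

\section{Galois Cubic Fields}\label{S:cubic}

\begin{proof}[Proof of Theorem~\ref{T:cubic}]
The conductor $f$ is a product of distinct factors $p$, each equal to $9$ or to a
prime congruent to $1$ modulo $3$. Each factor satisfies $\phi(p)/3\geq p^{1/4}$,
so $t\geq f^{1/4}$. Now apply Theorem~\ref{T:abelian}(2) with $n=3$ and
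$\varepsilon=1/4$, and discard the product over $q$.
\end{proof}

In a fixed degree the factor $\mu$ is bounded, and the order $\log f/\log\log f$
can already be reached with the Chinese Remainder Theorem. For prime conductors
this gives an explicit statement. It is weaker than \eqref{E:mcgown} as a test for
the norm-Euclidean property, but it applies to every $m$.

\begin{proposition}\label{P:explicit}
Assume the GRH for Dirichlet L-functions. Let $K$ be a Galois field of odd prime
degree $\ell$ and prime conductor $f$, and let $m\in\Z^+$. If
$$
  16\,\ell^2\bigl(5(\log f)^2\bigr)^{8m}<f\,,
$$
then $M_*(K)>m$.
\end{proposition}

\begin{proof}
Put $Y=5(\log f)^2$. Under the GRH, Bach~\cite{bach} proved that a proper subgroup
of $(\Z/w\Z)^\star$ omits some positive integer that is coprime to $w$ and at most
$3(\log w)^2$. Suppose that distinct inert primes $q_1,\dots,q_i\leq Y$ have been
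found, with $0\leq i<2m$. Apply Bach's theorem to the preimage of $H$ modulo
$w=fq_1\cdots q_i\leq f^{5/4}$. Some prime factor of the resulting integer is a
new inert prime, and it is at most $Y$. In this way we obtain $q_1,\dots,q_{2m}$.

Let $D=(q_1\cdots q_{2m})^2$, so that $f/D>4\ell f^{1/2}$. Choose $b$ modulo $D$
with $q_i\parallel b+(i-m-1)f$ for all $i$. By Lemma~\ref{L:heilbronn} and
\eqref{E:interval}, it suffices to show that every coset of $H$ meets every run of
$2h$ consecutive integers, where $h=\lfloor2\ell f^{1/2}\rfloor$.

Let $x_0$ be the first integer of the run. We count the pairs
$0\leq x_1,x_2<h$ for which $x_0+x_1+x_2$ lies in the coset. Non-trivial additive
character sums over a coset are at most $f^{1/2}$ in absolute value, by the usual
bound for Gauss sums. So Fourier expansion and Parseval's identity show that the
count is at least $th^2/f-hf^{1/2}$. This is positive because $t=(f-1)/\ell$.
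\end{proof}

\end{document}
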